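\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\newcommand{\eps}{\epsilon}
\newcommand{\edges}{\mathcal E}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\ee}{\mathrm e}

\title{The Size of $\eps$-$t$-Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\eps$-$t$-net for a hypergraph on $n$ vertices is a family of $t$-sets with a member inside every hyperedge of size at least $\eps n$. Alon, Jartoux, Keller, Smorodinsky and Yuditsky obtained such nets of size $O(\frac{d(1+\log t)}{\eps}\log\frac1\eps)$ when the VC-dimension is $d$, the dual shatter function is $O(m^{d^*})$, and $n\ge C_1(t/\eps)^{d^*}$. We lower the size to $O(\frac d\eps(\log\frac1\eps+\frac{\log t}{\log\lambda}))$ for $n\ge C_1(\lambda t/\eps)^{d^*}$ and any $\lambda\ge2$, and show that the term involving $t$ cannot be dropped.

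We then treat every $n\ge 2t/\eps$. For shatter functions $O(m^d)$ and $O(m^{d^*})$, we determine the worst-case size up to polylogarithmic factors, in the size and in $n$. As a function of $n$ it is a staircase with four steps. For fixed $t$ there is a single jump, at $n=\Theta(\eps^{-d^*})$, which answers a question of Alon et al. We also prove their conjecture on hypergraphs with hereditarily small $\eps$-nets when $n$ is slightly above $(t/\eps)^{d^*}$.
\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

\subsubsection*{Hypergraphs and shatter functions.}
Let $H=(V,\edges)$ be a finite hypergraph with $n$ vertices. Its \emph{restriction} to $X\subseteq V$ has the \emph{traces} $e\cap X$, $e\in\edges$, as hyperedges. The \emph{shatter function} $\pi_H(m)$ is the largest number of traces on a set of at most $m$ vertices. The \emph{dual hypergraph} exchanges the roles of vertices and hyperedges, and its shatter function is denoted by $\pi^*_H$. The \emph{VC-dimension} is the largest $m$ with $\pi_H(m)=2^m$. If it is at most $d$, then $\pi_H(m)\le(\ee m/d)^d$ for $m\ge d$, by the Sauer--Shelah lemma. Conversely, a polynomial bound on $\pi_H$ bounds the VC-dimension.

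\subsubsection*{$\eps$-nets and $\eps$-$t$-nets.}
Call a hyperedge \emph{heavy} if it has at least $\eps n$ vertices. An \emph{$\eps$-net} is a vertex set that meets all heavy hyperedges. VC-dimension $d$ guarantees an $\eps$-net of size $O(\frac d\eps\log\frac1\eps)$, and for $d\ge2$ this is optimal \cite{HW,BEHW,KPW}. Alon, Jartoux, Keller, Smorodinsky and Yuditsky \cite{AJKSY} introduced the following extension.

\begin{definition}
Let $t\le\eps n$. A family of $t$-subsets of $V$ is an \emph{$\eps$-$t$-net} if every heavy hyperedge includes one of its members.
\end{definition}

\subsection{The problem}

The main result of \cite{AJKSY} reads as follows.

\begin{known}[\cite{AJKSY}]
If $H$ has VC-dimension $d$, $\pi_H^*(m)\le Cm^{d^*}$ and $n\ge C_1((t-1)/\eps)^{d^*}$, where $C_1=C_1(C,d^*)$, then $H$ has an $\eps$-$t$-net consisting of $O(\frac{d(1+\log t)}\eps\log\frac1\eps)$ pairwise disjoint sets.
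\end{known}

Its authors asked whether so many vertices are needed, and whether the size passes from $\Omega(\eps^{-2})$ to nearly $1/\eps$ at a sharp threshold in $n$.

To make this precise, fix integers $d,d^*\ge2$ and a constant $C$ that is large in terms of them. Let $F(n,\eps,t)$ be the least number such that every hypergraph on $n$ vertices with
\begin{equation}\label{eq:class}
\pi_H(m)\le Cm^d\quad\text{and}\quad\pi^*_H(m)\le Cm^{d^*}\qquad\text{for all }m\ge1
\end{equation}
has an $\eps$-$t$-net of at most that size.

\begin{problem}
How does $F(n,\eps,t)$ depend on $n$, $\eps$ and $t$?
\end{problem}

\subsubsection*{Related work.}
The case $t=\Theta(\eps n)$ is that of Mnets \cite{MR,DGJM,DGM}. Keller and Smorodinsky \cite{KS} applied $\eps$-$t$-nets to Zarankiewicz's problem and constructed small ones for pseudo-discs. Partitions of all $t$-sets into $\eps$-$t$-nets are studied in \cite{Biniaz,Smo}. We know of no earlier improvement of the theorem above, in either its size bound or its hypothesis on $n$.

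\subsection{Results}

\textbf{Notation}: $\log$ is binary, $\eps\le\frac12$ throughout, and $[r]=\{1,\dots,r\}$. In statements about $F$, all constants may depend on $C,d,d^*$, and $\eps$ is at most a sufficiently small constant $\eps_0(d,d^*)$.

\subsubsection*{Smaller nets in large hypergraphs.}

\begin{theorem}\label{thm:upper}
Let $d^*>1$, $t\ge1$ and $\lambda\ge2$. Suppose that $H$ has VC-dimension at most $d$, where $d\ge1$, that $\pi^*_H(m)\le Cm^{d^*}$, and that $n\ge C_1(\lambda t/\eps)^{d^*}$, where $C_1=C_1(C,d^*)$. Then $H$ has an $\eps$-$t$-net of pairwise disjoint sets whose size is
\[
O\Big(\frac d\eps\Big(\log\frac1\eps+\frac{\log t}{\log\lambda}\Big)\Big),
\]
with an absolute implied constant.
\end{theorem}

For $\lambda=2$ the hypothesis is that of \cite{AJKSY}, up to the value of $C_1$, and the product of the two logarithms becomes their sum. For $\lambda=2t^\gamma$, with any fixed $\gamma>0$, the size is $O(\frac d\eps\log\frac1\eps)$. This is independent of $t$ and is optimal already for $t=1$. One might expect the same bound at $\lambda=2$, but it fails there.

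\begin{theorem}\label{thm:lower}
If $n=(\lambda t/\eps)^{d^*}$ with $\lambda\ge1$, then
\[
F(n,\eps,t)=\Omega\Big(\frac1\eps\Big(\log\frac1\eps+\frac{\log t}{\log(\lambda/\eps)}\Big)\Big).
\]
\end{theorem}

So Theorem~\ref{thm:upper} has the right order in $n,\eps,t$ whenever $\eps$ is fixed, or $t\le\eps^{-O(1)}$, or $\lambda\ge\eps^{-\Omega(1)}$.

\subsubsection*{The whole range of $n$.}
Our main result covers the smaller hypergraphs as well. For $\sigma$ in the set $\Sigma=\{1,\,t,\,1/\eps,\,t/\eps\}$ put
\[
n_\sigma=\frac t\eps\,\sigma^{d^*-1},\qquad F_\sigma=\frac1\eps\Big(\frac t{\eps\sigma}\Big)^{d-1}.
\]
Explicitly,
\[
\begin{array}{c|cccc}
\sigma&1&t&1/\eps&t/\eps\\\hline
n_\sigma&t/\eps&t^{d^*}/\eps&t/\eps^{d^*}&(t/\eps)^{d^*}\\
F_\sigma&t^{d-1}/\eps^d&1/\eps^d&t^{d-1}/\eps&1/\eps
\end{array}
\]
The order of the two middle columns depends on which of $t$ and $1/\eps$ is larger.

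\begin{theorem}\label{thm:stairs}
There are constants $C_1,c_1>0$ such that the following hold for all $t\ge d$ and $\sigma\in\Sigma$.
\begin{enumerate}
\item[(a)] If $n\ge C_1n_\sigma$, then $F(n,\eps,t)=O(F_\sigma\log\frac t\eps)$. For $\sigma=1$ it suffices that $n\ge2t/\eps$, and the logarithm can be omitted.
\item[(b)] If $\sigma'$ is the next larger element of $\Sigma$ and $t/\eps\le n\le c_1n_{\sigma'}/(\log t)^{d^*}$, then $F(n,\eps,t)=\Omega(F_\sigma/(\log t)^d)$.
\end{enumerate}
\end{theorem}

Thus, up to logarithmic factors, $F$ equals $F_\sigma$ for the largest $\sigma$ with $n_\sigma\le n$. On the last step the lower bound comes from Theorem~\ref{thm:lower}. In particular, $(t/\eps)^{d^*}$ is the true threshold for size nearly $1/\eps$, in its dependence on $t$ as well as on $\eps$. For fixed $t$ the picture is simpler, and it answers both questions above for the worst case.

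\begin{corollary}\label{cor:jump}
For fixed $t\ge2$ there are constants $C_1,c_1>0$ such that $F(n,\eps,t)=\Theta(\frac1\eps\log\frac1\eps)$ when $n\ge C_1\eps^{-d^*}$, while $F(n,\eps,t)=\Omega(\eps^{-\min\{t,d\}})$ when $t/\eps\le n\le c_1\eps^{-d^*}$.
\end{corollary}

\subsubsection*{Hereditarily small $\eps$-nets.}
It is conjectured in \cite{AJKSY} that hypergraphs with hereditarily small $\eps$-nets have $\eps$-$2$-nets of about the same size. We confirm this, for all $t$, when $n$ is large.

\begin{theorem}\label{thm:hereditary}
Let $d^*\ge2$ and $0<\gamma\le1$. Suppose that $H$ has VC-dimension at most $d$, where $d\ge1$, that $\pi^*_H(m)\le Cm^{d^*}$, and that $n\ge C_2(t/\eps)^{(1+\gamma)d^*}$, where $C_2=C_2(C,d,d^*,\gamma)$. If every restriction of $H$ has an $\frac\eps8$-net of size at most $f$, then $H$ has an $\eps$-$t$-net consisting of at most $(1+\lceil4/\gamma\rceil)df$ pairwise disjoint sets.
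\end{theorem}

\section{Blocks Along a Path}\label{sec:blocks}

\subsection{Tools}

We use four standard results. Samples are drawn independently and counted with multiplicity.

\begin{lemma}[Low crossing number \cite{Welzl,CW}; see {\cite[Ch.~5]{Mat99}}]\label{lem:path}
If $\pi_H^*(m)\le Cm^{d^*}$ with $d^*>1$, then $V$ can be ordered so that each hyperedge separates at most $C_0n^{1-1/d^*}$ pairs of consecutive vertices, where $C_0=C_0(C,d^*)\ge1$.
\end{lemma}

\begin{lemma}[Packing \cite{Haussler}; see {\cite[Ch.~5]{Mat99}}]\label{lem:packing}
Let $\pi_H(m)\le Cm^d$ with $d>1$, let $0<\delta\le1$, and let $\mu$ be a probability measure on $V$. A family of hyperedges in which $\mu(e\triangle e')>\delta$ for all distinct $e,e'$ has $O_{C,d}(\delta^{-d})$ members.
\end{lemma}

The version for general $\mu$ follows from the uniform one by duplicating vertices.

\begin{lemma}[Nets \cite{HW,BEHW}]\label{lem:net}
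If $m\ge8/\delta$ vertices are sampled from a probability measure, then they miss some hyperedge of measure at least $\delta$ with probability at most $2\pi_H(2m)2^{-\delta m/2}$.
\end{lemma}

\begin{lemma}[Relative approximations \cite{LLS,HS}]\label{lem:approx}
Let $H$ have VC-dimension at most $d$ and let $\delta\le\frac12$. Sample $m\ge c_0\frac d\delta\log\frac1\delta$ vertices, where $c_0$ is an absolute constant. With probability at least $\frac34$, every hyperedge of measure at least $\delta$ receives at least $\delta m/2$ samples.
\end{lemma}

We also take nets repeatedly, a device used in \cite{AJKSY}.

\begin{lemma}\label{lem:multi}
Suppose that every restriction of $H$ has a $\delta$-net of size at most $f$. For each $X\subseteq V$ and each integer $\ell\ge1$ there is a set $N\subseteq X$ with $|N|\le\ell f$ such that $|e\cap X|\ge\delta|X|+\ell$ implies $|e\cap N|\ge\ell$.
\end{lemma}

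\begin{proof}
For $i=1,\dots,\ell$ let $N_i$ be a $\delta$-net of the restriction to $X\setminus(N_1\cup\dots\cup N_{i-1})$, and let $N$ be the union of these nets. Suppose that $|e\cap X|\ge\delta|X|+\ell$ and $|e\cap N|<\ell$. Then $e$ has more than $\delta|X|$ vertices in each of these restrictions. So it meets all $\ell$ disjoint sets $N_i$, a contradiction.
\end{proof}

\subsection{Few sampled blocks are split}

As in \cite{AJKSY}, order $V$ by Lemma~\ref{lem:path} and cut it into $k=\lfloor n/t\rfloor$ \emph{blocks} of $t$ consecutive vertices, ignoring the remainder. Call the first vertex of a block its \emph{leader}. A hyperedge \emph{splits} a block if it contains some but not all of its vertices. Put
\[
\eta=2C_0\,t\,n^{-1/d^*},
\]
and assume that $\eta\le\eps/4$. Then $k\ge n/(2t)\ge1/\eta$, and no hyperedge splits more than $\eta k$ blocks. A heavy hyperedge meets at least $\eps k-1$ blocks, and therefore
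\begin{equation}\label{eq:leaders}
\text{every heavy hyperedge contains at least $\eps k/2$ leaders.}
\end{equation}

The factor $\log t$ in \cite{AJKSY} comes from the VC-dimension of the hypergraph on the blocks. We instead apply Lemma~\ref{lem:approx} to the leaders, where the VC-dimension is still at most $d$, and control the splitting separately. For this we use a second sample much larger than the first, as in \cite{KPW}.

\begin{lemma}\label{lem:split}
Let $H$ have VC-dimension at most $d$. Let $m\ge d$, $\ell\ge1$ and $\Lambda\ge4$ be integers with $2\eta\Lambda m\le\ell$. If $m$ blocks are sampled uniformly, then the probability that some hyperedge splits at least $\ell$ of them is at most
\[
2\Big(\frac{\ee t\Lambda m}d\Big)^d\Big(\frac4\Lambda\Big)^\ell .
\]
\end{lemma}

\begin{proof}
Continue sampling until there are $\Lambda m$ blocks. By Markov's inequality, a given hyperedge splits at most $\ell$ of the additional blocks with probability at least $\frac12$. So the probability in question is at most twice that of the following event: for some hyperedge, at least $\ell$ of the samples that it splits, and at least half of them, are among the first $m$.

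Fix the $\Lambda m$ samples and put them in random order. There are at most $(\ee t\Lambda m/d)^d$ traces on their union. If a trace splits $h$ samples, then at least $j=\max\{\ell,\lceil h/2\rceil\}$ of these must come among the first $m$. This has probability at most $\binom hj\Lambda^{-j}\le(4/\Lambda)^j\le(4/\Lambda)^\ell$.
\end{proof}

\section{Small $\eps$-$t$-Nets in Large Hypergraphs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose $C_1$ so that $\eta\le\eps/(60\lambda)$. For a large absolute constant $K$, let
\[
x=\Big\lceil K\Big(\log\frac1\eps+\frac{\log t}{\log\lambda}\Big)\Big\rceil,\qquad \ell=xd,\qquad m=\Big\lceil\frac{4\ell}\eps\Big\rceil,\qquad\Lambda=4\lceil\lambda\rceil .
\]
Then $m\le5\ell/\eps$ and $\Lambda\le6\lambda$, so $2\eta\Lambda m\le\ell$. Sample $m$ blocks. By \eqref{eq:leaders} and Lemma~\ref{lem:approx} with $\delta=\eps/2$, with probability at least $\frac34$ every heavy hyperedge contains the leaders of at least $\eps m/4\ge\ell$ samples.

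By Lemma~\ref{lem:split}, the probability that some hyperedge splits $\ell$ samples is at most
\[
2\big(30\ee\,x\,(t/\eps)\,\lambda^{1-x}\big)^d\le\tfrac12 .
\]
Here we used $\lambda^{x/2}\ge t/\eps$ and $\lambda^{x/2-1}\ge2^{x/2-1}\ge120\ee x$, both valid for large $K$. So there is an outcome in which every heavy hyperedge contains the leader of a sampled block that it does not split. The sampled blocks form the required net.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hereditary}]
Write $\rho=t/\eps$. Then $\eta\le\kappa\eps\rho^{-\gamma}$, where $\kappa$ can be made as small as we wish by increasing $C_2$. Let
\[
x=1+\lceil4/\gamma\rceil,\qquad\ell=xd,\qquad m=\Big\lceil\frac{K\ell}\eps\log\frac1\eps\Big\rceil,\qquad\Lambda=\lceil K'\rho^{\gamma/2}\rceil,
\]
where $K\ge8$ is a large absolute constant and $K'$ is large in terms of $d$ and $\gamma$. Sample $m$ blocks. Each of the following fails with probability at most $\frac14$.
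\begin{enumerate}
\item Every heavy hyperedge contains at least $\eps m/4$ sampled leaders. This follows from \eqref{eq:leaders} and Lemma~\ref{lem:approx}.
\item No hyperedge splits $\ell$ samples. Indeed, $\eta\Lambda m=O_{d,\gamma}(\kappa\rho^{-\gamma/2}\log\rho)$, so Lemma~\ref{lem:split} applies for small $\kappa$. Its bound is $2(\ee tm4^x\Lambda^{1-x}/d)^d$, which is at most $\frac14$ because $tm=O_{d,\gamma}(\rho^2)$ and $\Lambda^{x-1}\ge K'\rho^2$.
\item The samples are distinct. Indeed, $k\ge\frac12C_2\eps^{-2-2\gamma}\ge4m^2$ for large $C_2$.
\end{enumerate}
Fix an outcome with all three properties, and let $X$ be the set of the $m$ sampled leaders. Since $\eps m/4\ge\eps m/8+\ell$, Lemma~\ref{lem:multi} gives a set of at most $\ell f$ sampled leaders, of which every heavy hyperedge contains at least $\ell$. Such a hyperedge splits fewer than $\ell$ of their blocks, so it includes one of them.
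\end{proof}

\section{Upper Bounds for Fewer Vertices}

In this section $H$ satisfies \eqref{eq:class}, and we prove Theorem~\ref{thm:stairs}(a). The case $\sigma=t/\eps$ is Theorem~\ref{thm:upper} with $\lambda=2$.

Say that a hyperedge \emph{dominates} a set $X$ if it contains at least $\frac34|X|$ of its vertices. In each remaining case we find a few sets such that every heavy hyperedge dominates one of them, and then work inside each set.

\begin{lemma}\label{lem:local}
If $|X|\ge2t$, then there are $O(t^{d-1})$ $t$-subsets of $X$ such that every hyperedge dominating $X$ includes one of them.
\end{lemma}

\begin{proof}
There is a set $N\subseteq X$ of size $O(t)$ in which every dominating hyperedge has at least $3t/2$ vertices. To see this, let $\ell=\lceil3t/2\rceil$. If $|X|<4\ell$, take $N=X$. Otherwise use Lemma~\ref{lem:multi} with $\delta=\frac12$, where $f=O(1)$ by Lemma~\ref{lem:net}.

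Let $A_1,\dots,A_k$ be the traces on $N$ of the dominating hyperedges, so $k=O(t^d)$. Apply Lemma~\ref{lem:path} to the dual of this system of traces. It orders them so that each vertex of $N$ lies in $O(k^{1-1/d})=O(t^{d-1})$ of the sets $A_i\triangle A_{i+1}$. Hence $\sum_i|A_i\triangle A_{i+1}|=O(t^d)$.

Cut the sequence greedily into maximal runs within which this sum is at most $t/2$. Each run but the last, together with the step after it, contributes more than $t/2$. So there are $O(t^{d-1})$ runs. The traces in a run have at least $3t/2-t/2=t$ common vertices, and we select $t$ of them.
\end{proof}

\subsubsection*{The cases $\sigma=1$ and $\sigma=t$.}
We begin with a packing, as in the construction of Mnets in \cite{DGJM}. Take a maximal family of heavy hyperedges whose pairwise symmetric differences exceed $\eps n/4$. By Lemma~\ref{lem:packing} it has $O(\eps^{-d})$ members, and by maximality every heavy hyperedge dominates one of them.

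If $n\ge2t/\eps$, apply Lemma~\ref{lem:local} to each member. This gives an $\eps$-$t$-net of size $O(t^{d-1}\eps^{-d})$.

If $n\ge C_1t^{d^*}/\eps$, then each member has at least $C_1t^{d^*}$ vertices. For large $C_1$, Theorem~\ref{thm:upper} gives a $\frac12$-$t$-net of size $O(\log t)$ for the restriction to that member. The union of these nets is an $\eps$-$t$-net of size $O(\eps^{-d}\log t)$.

\subsubsection*{The case $\sigma=1/\eps$.}
Here we use a packing in the dual hypergraph.

\begin{lemma}\label{lem:ball}
Let $n\ge C_1t\eps^{-d^*}$ with $C_1$ large. For every probability measure $\mu$ on the heavy hyperedges, there is a set $X$ of $2t$ vertices such that the hyperedges dominating $X$ have measure at least $\eps/4$.
\end{lemma}

\begin{proof}
Let $p(v)$ be the measure of the hyperedges containing $v$, so $\sum_vp(v)\ge\eps n$. Define the distance between two vertices as the measure of the hyperedges that contain exactly one of them. For $i\ge0$ let $p_i=2^{i-1}\eps$ and $V_i=\{v:p_i\le p(v)<2p_i\}$. By Lemma~\ref{lem:packing} for the dual, $V_i$ is covered by $O(p_i^{-d^*})$ balls of radius $p_i/8$ with centers in $V_i$. If all these balls had fewer than $2t$ vertices, then
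\[
\frac{\eps n}2\le\sum_{i\ge0}\sum_{v\in V_i}p(v)=O\Big(t\sum_{i\ge0}p_i^{1-d^*}\Big)=O(t\eps^{1-d^*}),
\]
which is false for large $C_1$.

So there are a center $v\in V_i$ and a set $X$ of $2t$ vertices within distance $p_i/8$ of $v$. The $\mu$-expectation of $\mathbf 1_{v\in e}\,|X\setminus e|$ is at most $|X|p_i/8$. By Markov's inequality, the hyperedges that contain $v$ but do not dominate $X$ have measure at most $p_i/2$. The other hyperedges containing $v$ have measure at least $p_i/2\ge\eps/4$.
\end{proof}

By the minimax theorem, there is a probability measure on the $2t$-subsets of $V$ under which every heavy hyperedge dominates a random set with probability at least $\eps/4$. Consider the hypergraph on the $2t$-subsets in which $e\in\edges$ is represented by the sets that it dominates. Its shatter function is at most $C(2tm)^d$. Lemma~\ref{lem:net} therefore gives $O(\frac1\eps\log\frac t\eps)$ sets of size $2t$ such that every heavy hyperedge dominates one of them. Applying Lemma~\ref{lem:local} to each completes the proof of Theorem~\ref{thm:stairs}(a). \qed

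\section{Construction of Extremal Graphs}\label{sec:graphs}

Keller and Smorodinsky \cite{KS} observed that a small $\eps$-$t$-net limits the number of high-degree vertices in a $K_{t,t}$-free bipartite graph. We use this in reverse, and so we need large $K_{t,t}$-free graphs with both shatter functions under control. Our graphs have two layers. An algebraic layer sets the density to about $1/q$. A random layer then deletes a $1/r$ fraction of the edges and destroys all complete bipartite subgraphs with sides much larger than $r\log r$.

In this section $a,b\ge2$ are fixed integers, and all constants depend only on them.

\subsection{The algebraic layer}

\begin{definition}
A \emph{design of order $q$} is a set $\Gamma$ of \emph{cells} together with a family, indexed by a set $U$, of partitions of $\Gamma$ into $q$ equal parts. The parts are called \emph{slabs}, and $u(S)\in U$ is the index of the slab $S$. Slabs with different indices are regarded as distinct, so there are $q|U|$ slabs. The design is \emph{$(L,r)$-sparse} if
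\begin{enumerate}
\item[(S1)] any $a$ slabs have at most $L$ cells in common;
\item[(S2)] $|U|\le r^{b-1}$, and for $1\le w\le b$ any $w$ cells lie in at most $Lr^{b-w}$ common slabs;
\item[(S3)] either $|\Gamma|\le r^{ab}$, or any two cells lie in at most $L$ common slabs.
\end{enumerate}
\end{definition}

The \emph{trivial design} has $q$ cells and $r^{b-1}$ copies of the partition into singletons. It is $(1,r)$-sparse for every $q\ge1$.

Larger designs come from Bukh's random algebraic method \cite{Bukh}. Graphs without small complete bipartite subgraphs were used to control shatter functions by Matou\v sek \cite{Mat97}; see also Bukh and Goaoc \cite{BG}. We need the following consequence of the Lang--Weil bound.

\begin{lemma}[{\cite[Lemma 2.7]{BC}}]\label{lem:LW}
For every $M$ there is an $L$ such that, for all large $q$, a system of at most $M$ polynomial equations over $\Fq$, of degree at most $M$ and in at most $M$ variables, has either at most $L$ or at least $q/2$ solutions over $\Fq$.
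\end{lemma}

\begin{lemma}\label{lem:design}
There is a constant $L$ such that, for every large prime $q$ and every integer $r\ge2$, there is an $(L,r)$-sparse design of order $q$ with $|\Gamma|=q^a$ and $|U|=\min\{q,r\}^{b-1}$.
\end{lemma}

\begin{proof}
Put $s=\min\{q,r\}$ and $\Gamma=\Fq\times\Fq^{a-1}$. For a function $Q$ on $\Fq^{a-1}\times U$, the slabs of index $u$ will be the sets $\{(x_0,x):x_0+Q(x,u)=\xi\}$, $\xi\in\Fq$.

If $s^{b-1}\le q$, take $U\subseteq\Fq$ and $Q(x,u)=\sum_{i=1}^{a-1}x_iu^i$. The cells are then the polynomials in $u$ of degree less than $a$. Any $a$ slabs share at most one cell, and two cells share at most $a-1$ slabs. This gives (S1)--(S3).

Now let $s^{b-1}>q$, so that $|\Gamma|\le r^{ab}$. Take any $U\subseteq\Fq^{b-1}$ of size $s^{b-1}$. Put $j=2b(ab+1)$, and let $Q$ be a uniformly random polynomial of degree at most $\Delta=(a+b)j$ in $a+b-2$ variables. By interpolation, its values at any $\Delta$ distinct points are independent and uniform. We use the standard fact that a sum of $j$-wise independent indicators with mean at most $\nu$, where $\nu\ge1$, has $j$th central moment $O(\nu^{j/2})$.

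Consider $a$ slabs. If two have the same index, they are disjoint. Otherwise their common cells correspond to the solutions $x\in\Fq^{a-1}$ of $a-1$ equations $Q(x,u_i)-Q(x,u_1)=\xi_i-\xi_1$. Each $x$ is a solution with probability $q^{1-a}$, and these events are $j$-wise independent. So there are at least $q/2$ solutions with probability $O(q^{-j})$. Otherwise there are at most $L$, by Lemma~\ref{lem:LW}.

Consider $w$ cells, where $2\le w\le b$. If two have the same $x$, they share no slab. Otherwise their common slabs correspond to the solutions $u\in U$ of $w-1$ equations. Each $u$ is a solution with probability $q^{1-w}$, again $j$-wise independently. For $w=b$ we count solutions in all of $\Fq^{b-1}$ and argue as before. For $w<b$ the mean is at most $\nu=s^{b-w}$, and $\nu\ge s>q^{1/b}$. So there are more than $2\nu$ solutions with probability $O(\nu^{-j/2})=O(q^{-ab-1})$.

There are $O(q^{ab})$ choices of slabs or cells in all, so some $Q$ satisfies (S1) and (S2).
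\end{proof}

\subsection{The random layer}

Fix an $(L,r)$-sparse design of order $q$, with $L$ a constant, and a set $Y$ of size $r^a$. To each cell $c$ assign an \emph{array} $g_c\colon Y\times U\to[r]$. Define a bipartite graph $G$ as follows. The left vertices are the pairs $(c,y)\in\Gamma\times Y$. The right vertices are the pairs $(S,z)$ with $S$ a slab and $z\in[r]$. We put
\[
(c,y)\sim(S,z)\quad\Longleftrightarrow\quad c\in S\ \text{ and }\ g_c(y,u(S))\ne z .
\]
If instead $c\in S$ and $g_c(y,u(S))=z$, we say that $(S,z)$ \emph{omits} $(c,y)$.

\begin{lemma}\label{lem:graph}
For all large $r$ the arrays can be chosen so that, for a constant $K_0$, the following hold.
\begin{enumerate}
\item[(i)] Every left vertex is adjacent to at least a $\frac1{2q}$ fraction of the right side. At least half of the right vertices are adjacent to at least a $\frac1{2q}$ fraction of the left side.
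\item[(ii)] The left vertices have at most $K_0m^a$ different neighborhoods in any set of $m\ge1$ right vertices.
\item[(iii)] The right vertices have at most $K_0m^b$ different neighborhoods in any set of $m\ge1$ left vertices.
\item[(iv)] $G$ contains no $K_{t,t}$ with $t\ge K_0r\log r$.
\end{enumerate}
If any two cells lie in at most $L$ common slabs, then all the arrays may be taken equal to a single array $g$, and a uniformly random $g$ works with probability tending to $1$ as $r\to\infty$.
\end{lemma}

\begin{proof}
We establish three properties (A)--(C) of independent uniformly random arrays, and then deduce (i)--(iv). Let $K$ be a large constant integer. Put $\theta(x)=\frac12\min\{1,x/r\}$. Considering $x\le\sqrt r$ and $x>\sqrt r$ separately, we get
\begin{equation}\label{eq:theta}
\theta(x)^x\le r^{-1/2}\qquad\text{for all }x\ge1 .
\end{equation}

\medskip\noindent\textbf{Property (A), for one array $g$.}
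\emph{Let $Z_u\subseteq[r]$, $u\in U$, be any sets, and let $E_i$ be the $i$th elementary symmetric polynomial in their sizes $m_u$. Then at most $KE_a$ elements $y$ satisfy $g(y,u)\in Z_u$ for more than $a$ indices $u$.}

Fix the sets. We may assume that more than $a$ of them are nonempty. Let $m=\sum_um_u$ and $m'=m-\max_um_u\ge1$. Every $(a+1)$-set of indices contains an index other than a fixed maximizer, so $E_{a+1}\le m'E_a$. Every pair of indices with $m_u>0$ extends to an $a$-set of such indices, so $\binom a2E_a\ge E_2$. Also $2E_2=\sum_um_u(m-m_u)\ge mm'$. Hence $E_a\ge mm'/a^2$.

The number of $y$ in question is a sum of independent indicators. Its mean $\mu$ satisfies
\[
\mu\le r^a\min\{E_ar^{-a},\,E_{a+1}r^{-a-1}\}\le2\theta(m')E_a .
\]
It reaches $h=KE_a$ with probability at most $\mu^h/h!\le(\ee\mu/h)^h$. To bound this, note that $\mu\le E_a\min\{1,m'/r\}$, so $\ee\mu/h\le\theta(m')$ for $K\ge2\ee$. By \eqref{eq:theta} the probability is at most $r^{-Km/(2a^2)}$. There are at most $(|U|r)^m\le r^{bm}$ choices of the sets for each $m$. So (A) fails with probability at most $r^{-ab-1}$ when $K$ is large.

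\medskip\noindent\textbf{Property (B), for one array $g$.}
\emph{Let $k=\lceil Kr\ln r\rceil$. For any $k$-sets $Y'\subseteq Y$ and $T\subseteq U\times[r]$, there are $y\in Y'$ and $(u,z)\in T$ with $g(y,u)=z$.}

For given $Y'$ and $T$ this fails with probability at most $\ee^{-k^2/r}\le r^{-Kk}$. There are at most $r^{(a+b)k}$ choices. So (B) also fails with probability at most $r^{-ab-1}$.

\medskip
For the third property, let $X$ be a set of $m$ left vertices and let $v=(S,z)$ be a right vertex. Let $W(v)$ be the set of cells of $S$ that occur in $X$, and let $O(v)$ be the set of vertices of $X$ omitted by $v$. Together they determine the neighborhood of $v$ in $X$. A \emph{description} of $v$ consists of the vertices of $O(v)$, which are marked, and one unmarked vertex of $X$ from each cell of $W(v)$ that does not occur in $O(v)$. A description determines $W(v)$ and $O(v)$. Call $v$ \emph{bad for $X$} if $|W(v)|<b$ and its descriptions have more than $b$ vertices.

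\medskip\noindent\textbf{Property (C), for one set $X$.}
\emph{At most $Km^b$ right vertices are bad for $X$.}

A \emph{certificate of size $k$} is a triple $(A,A',v)$ with the following properties: $\emptyset\ne A'\subseteq A\subseteq X$ and $|A|=k$; the vertices of $A$ occupy $w<b$ cells, all in the slab of $v$; and $k\le|A'|+w-1$. It is \emph{valid} if $v$ omits all of $A'$, which has probability $r^{-|A'|}$. A bad $v$ has $O(v)\ne\emptyset$. Shortening its description, while keeping a marked vertex, gives a valid certificate of each size $k\in\{b,b+1\}$, with $A'$ the set of marked vertices.

There are at most $(2m)^k$ pairs $(A,A')$, and by (S2) each has at most $Lr^{b-w+1}$ choices of $v$. So the expected number of valid certificates of size $k$ is at most $(2m)^kLr^{b-k}$. For the better of the two values of $k$, this expectation is
\[
\mu\le2^{b+1}Lm^b\min\{1,m/r\}.
\]

Suppose that certificates for two distinct right vertices prescribe the same entry $g_c(y,u)$. Then both have the same slab, namely the one of index $u$ containing $c$. So they prescribe different values and cannot both be valid. It follows that, for certificates with pairwise distinct right vertices, the probability that all are valid is at most the product of their probabilities. With $h=Km^b$, property (C) therefore fails with probability at most
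\[
\mu^h/h!\le(\ee\mu/h)^h\le\theta(m)^{Km^b}\le r^{-Km/2},
\]
by \eqref{eq:theta} and $b\ge2$.

\medskip\noindent\textbf{Choice of the arrays.}
By (S3), one of two cases applies.

\emph{Case 1: $|\Gamma|\le r^{ab}$.} Choose the arrays independently. There are at most $r^{(ab+a)m}$ sets $X$ of size $m$. So with probability $1-o(1)$, all arrays satisfy (A) and (B), and all sets $X$ satisfy (C). Put $b'=b$.

\emph{Case 2: any two cells lie in at most $L$ common slabs.} Use one random array $g$ in all cells. For a set $X$ within a single cell, (C) depends only on $g$ and on the corresponding subset of $Y$. So with probability $1-o(1)$, the array $g$ satisfies (A) and (B), and all such sets $X$ satisfy (C). Put $b'=2$.

In both cases, any $b'$ cells lie in at most $L$ common slabs.

\medskip\noindent\textbf{Proof of (i).}
A left vertex has $|U|(r-1)$ neighbors among the $|U|qr$ right vertices. For each slab $S$, at most one vertex $(S,z)$ omits more than half of $S\times Y$.

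\medskip\noindent\textbf{Proof of (ii).}
Let $R$ be a set of $m$ right vertices, of which $m_S$ have slab $S$. For $x=(c,y)$, let $\mathcal S(x)$ be the set of slabs $S\ni c$ with $m_S>0$, and let $R(x)$ be the set of members of $R$ that omit $x$. The members of $R(x)$ have distinct slabs. The pair $(\mathcal S(x),R(x))$ determines the neighborhood of $x$ in $R$.

If $|\mathcal S(x)|\le a$, this pair is specified by at most $a$ members of $R$, each marked or unmarked. This gives $O(m^a)$ possibilities.

If $|R(x)|\le a<|\mathcal S(x)|$, extend $R(x)$ to $a$ members of $R$ with distinct slabs from $\mathcal S(x)$. By (S1) these leave at most $L$ choices for $c$, and $c$ determines $\mathcal S(x)$. Again there are $O(m^a)$ possibilities.

Finally, by (A) and (S1), the number of vertices $x$ with $|R(x)|>a$ is at most
\[
K\sum_{c\in\Gamma}\ \sum_{\{S_1,\dots,S_a\}:\ c\in S_1\cap\dots\cap S_a}m_{S_1}\cdots m_{S_a}\le KLm^a .
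\]

\medskip\noindent\textbf{Proof of (iii).}
Let $X$ be a set of $m$ left vertices. If $|W(v)|\ge b'$, list $b'$ vertices of $X$ from distinct cells of $W(v)$, starting with a vertex of $O(v)$ if there is one. The list leaves at most $L$ choices for the slab of $v$. If $O(v)=\emptyset$, the slab determines the neighborhood. Otherwise the slab and the first vertex determine $v$. This accounts for at most $2Lm^{b'}$ neighborhoods.

Descriptions with at most $b$ vertices account for $O(m^b)$ more.

In Case 1, each remaining $v$ is bad for $X$, and (C) applies. In Case 2, each remaining $v$ has $W(v)=\{c\}$ for some $c$, and is bad for the part $X_c$ of $X$ in that cell. There are at most $K\sum_c|X_c|^b\le Km^b$ such vertices.

\medskip\noindent\textbf{Proof of (iv).}
Let a set $X$ of left vertices be completely joined to a set $R$ of right vertices. If $X$ occupies at least $b$ cells, then $|R|\le Lr$ by (S2). Otherwise some cell $c$ holds at least $|X|/b$ vertices of $X$. All slabs of $R$ contain $c$, so $(S,z)\mapsto(u(S),z)$ is injective on $R$. Now (B) for $g_c$ shows that $|X|/b$ or $|R|$ is less than $\lceil Kr\ln r\rceil$.
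\end{proof}

\section{Lower Bounds}

\subsection{Below the threshold}

\begin{lemma}\label{lem:restrict}
Consider a bipartite graph with sides $A$ and $B$. Suppose that at least half of the vertices of $B$ have degree at least $4\eps|A|$, and that any $t$ vertices of $A$ have at most $h$ common neighbors. If $t/\eps\le n\le|A|$, then there is an $n$-set $V\subseteq A$ such that every $\eps$-$t$-net for the hypergraph $(V,\{N(v)\cap V:v\in B\})$ has at least $|B|/(4h)$ members.
\end{lemma}

\begin{proof}
Choose $V$ uniformly. If $v$ has degree at least $4\eps|A|$, then $|N(v)\cap V|$ has mean $\mu\ge4\eps n\ge4$ and variance at most $\mu$. By Chebyshev's inequality, it is below $\eps n$ with probability at most $16/(9\mu)<\frac12$. So for some $V$, at least $|B|/4$ vertices of $B$ define heavy hyperedges. A single $t$-set serves at most $h$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stairs}(b)]
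Choose a prime $q$ between $\frac1{16\eps}$ and $\frac1{8\eps}$, so that $\frac1{2q}\ge4\eps$. We apply Lemma~\ref{lem:restrict} to four graphs.

The first uses only the algebraic layer. Take the design of Lemma~\ref{lem:design} with $(a,b)=(d^*,d)$ and $r=q$. Let $B$ be its set of $q^d$ slabs, and let $A$ consist of $\lfloor\frac{t-1}{d-1}\rfloor$ copies of each cell, with incidence as adjacency. Any $t$ vertices of $A$ come from at least $d$ cells, so they have at most $L$ common neighbors. On $m$ vertices there are $O(m^{d-1})$ traces that involve fewer than $d$ cells, and at most $Lm^d$ others by (S2). In the same way, (S1) bounds the dual shatter function by $O(m^{d^*})$. Thus \eqref{eq:class} holds, and for a constant $c_2>0$,
\begin{equation}\label{eq:first}
F(n,\eps,t)=\Omega(\eps^{-d})\qquad\text{whenever }t\ge d\text{ and }t/\eps\le n\le c_2t\eps^{-d^*}.
\end{equation}
This settles the case $(\sigma,\sigma')=(t,1/\eps)$. It also settles all cases when $t$ is below any given constant, since then $n_{\sigma'}=O(\eps^{-d^*})$ and $F_\sigma=O(\eps^{-d})$.

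So let $t$ be large, and choose an integer $r=\Theta(t/\log t)$ for which the graphs of Lemma~\ref{lem:graph} are $K_{t,t}$-free. Put $s=\min\{q,r\}$, $\alpha=\min\{t,1/\eps\}$ and $\beta=\max\{t,1/\eps\}$. Then $s=\Omega(\alpha/\log t)$. For the three remaining cases we use these graphs as follows.
\[
\begin{array}{c|c|c|c|c|c}
(\sigma,\sigma')&\text{design}&(a,b)&\text{side }A&|A|&|B|\\\hline
(1,\alpha)&\text{Lemma~\ref{lem:design}}&(d,d^*)&\text{right}&qrs^{d^*-1}&(qr)^d\\
(1/\eps,t)&\text{trivial}&(d^*,d)&\text{left}&qr^{d^*}&qr^d\\
(\beta,t/\eps)&\text{Lemma~\ref{lem:design}}&(d^*,d)&\text{left}&(qr)^{d^*}&qrs^{d-1}
\end{array}
\]
In each row, parts (ii) and (iii) of Lemma~\ref{lem:graph} give \eqref{eq:class}, and parts (i) and (iv) give the hypotheses of Lemma~\ref{lem:restrict} with $h=t$. In each row we also have $|A|=\Omega(n_{\sigma'}/(\log t)^{d^*})$ and $|B|/t=\Omega(F_\sigma/(\log t)^d)$. The result follows.
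\end{proof}

\subsection{Above the threshold}

The argument for the term $\frac1\eps\log\frac1\eps$ below adapts the random constructions of \cite{PW,KPW}. We include it because both bounds in \eqref{eq:class} are needed.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $(a,b)=(d^*,2)$ and use trivial designs, so $|U|=r$. For a uniformly random array $g$, put $B_{u,z}=\{y\in Y:g(y,u)=z\}$. We claim that, for large $r$ and any given $t\le r$, each of the following holds with probability $1-o(1)$, uniformly in $t$.
\begin{enumerate}
\item[(1)] Each of the $r^2$ sets $B_{u,z}$ has between $r^{a-1}/2$ and $r^a/2$ elements.
\item[(2)] No set of $k=\lfloor\frac14r\ln r\rfloor$ elements meets every $B_{u,z}$.
\item[(3)] For $j=\lfloor\ln r/(2\ln(2r/t))\rfloor$, any $t$-sets $T_1,\dots,T_j\subseteq Y$ are all met by a single $B_{u,z}$.
\end{enumerate}
Statement (1) follows from Chernoff's bound. For (2), a given $B_{u,z}$ misses a given $k$-set with probability $(1-1/r)^k\ge r^{-1/2}$. For (3), by Harris's inequality a given $B_{u,z}$ meets all of $T_1,\dots,T_j$ with probability at least
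\[
\big(1-(1-1/r)^t\big)^j\ge\big(t/(2r)\big)^j\ge r^{-1/2}.
\]
The indicators of the events $g(y,u)=z$ are negatively associated \cite{DR}. In particular, for events that depend on distinct sets $B_{u,z}$ and are all increasing or all decreasing, the probability of the intersection is at most the product of the probabilities. So a given $k$-set violates (2), or a given family violates (3), with probability at most $(1-r^{-1/2})^{r^2}\le\exp(-r^{3/2})$. In each case there are only $\exp(O(r\ln^2r))$ choices, which proves the claim. We may thus take $g$ to satisfy (1)--(3) together with Lemma~\ref{lem:graph}.

\emph{The first term.} Take $q=1$ and $r=\lfloor1/(4\eps)\rfloor$; statement (3) is not needed here. Complementing all hyperedges changes neither shatter function. So by Lemma~\ref{lem:graph}, the sets $B_{u,z}$ form a hypergraph on $Y$ with shatter functions $O(m^2)$ and $O(m^{d^*})$. Since $n\ge r^a$, we can replace each vertex by $\lfloor n/r^a\rfloor$ copies and add isolated vertices to reach $n$. This preserves \eqref{eq:class} for large $C$. By (1), every hyperedge now has at least $n/(4r)\ge\eps n$ vertices. One vertex from each member of an $\eps$-$t$-net gives an $\eps$-net, so (2) yields $F=\Omega(\frac1\eps\log\frac1\eps)$.

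\emph{The second term.} Take $q=\lfloor2^{-a-1}/\eps\rfloor$ and $r=\lfloor(n/q)^{1/a}\rfloor$. Then $r$ is large and $t\le r\le\lambda t/\eps$. Use the left side of $G$, padded with isolated vertices, as the vertex set. The hyperedges are the sets $\{c\}\times(Y\setminus B_{u,z})$, and Lemma~\ref{lem:graph} gives \eqref{eq:class}. By (1), each hyperedge has at least $r^a/2\ge n/(2^{a+1}q)\ge\eps n$ vertices. By (3), an $\eps$-$t$-net has more than $j$ members inside each of the $q$ disjoint sets $\{c\}\times Y$. Hence
\[
F\ge q(j+1)\ge\frac{q\ln r}{2\ln(2r/t)}=\Omega\Big(\frac1\eps\cdot\frac{\log t}{\log(\lambda/\eps)}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jump}]
The first assertion combines Theorems~\ref{thm:upper} and~\ref{thm:lower}. The second is \eqref{eq:first} with $d$ replaced by $\min\{t,d\}$, a change that only shrinks the class \eqref{eq:class}.
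\end{proof}

\section{Discussion and Open Problems}

Theorem~\ref{thm:stairs} identifies the exponents throughout the range $n\ge2t/\eps$, but it leaves logarithmic gaps in the size. It also does not describe the three transitions, each of which takes place within a factor $O((\log t)^{d^*})$ in $n$. Above the last transition, Theorems~\ref{thm:upper} and~\ref{thm:lower} can differ by a factor of at most $O(\log\frac1\eps)$. They do so only when $t$ is superpolynomial and $\lambda$ is subpolynomial in $1/\eps$, and we do not know the correct order there.

Our lower bounds are stated in terms of the shatter exponent $d$. The examples have VC-dimension bounded in terms of $d$ and $d^*$, but it may exceed $d$. Do the same bounds hold for VC-dimension exactly $d$?

Finally, Theorem~\ref{thm:hereditary} does not settle the conjecture of \cite{AJKSY} for hypergraphs with fewer vertices.

\end{document}
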